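# Short proofs of the duality theorems of order k for Markov processes on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolokoltsov characterised the real Markov processes $X$ that have a dual $Y$ of order $k$, meaning $\mathbf E(X_t^x-y)_+^{k-1}=\mathbf E(x-Y_t^y)_+^{k-1}$, through their transition functions and through their generators. We give short, self-contained proofs that treat integer and fractional orders together. The existence theorem follows by rescaling a truncation of the kernel. Its published form omits necessary side conditions, which we supply. The theorems on diffusions follow, in a stronger form, from the fact that a bounded convex function is constant.

## 1. Introduction

Fix $k>0$. Put $h(s)=s^{k-1}/\Gamma(k)$ for $s>0$ and $h(s)=0$ for $s\le0$, except that $h(0)=1$ when $k=1$. Write $H(x,y)=h(x-y)$. For a Markov process $X$ on $\mathbb R$ with Borel transition kernels $P_t$, set
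$$u_{t,y}(x)=\mathbf E\,h(X_t^x-y).$$
A Markov or sub-Markov process with kernels $Q_t$ is a *dual of order $k$* if every $u_{t,y}$ is finite almost everywhere and
$$u_{t,y}(x)=\int h(x-w)\,Q_t(y,dw)\qquad\text{for all }t,x,y. \tag{1}$$
The process $X$ is *monotone of order $k$* if every $D^ku_{t,y}$ is a positive measure. Here $D^k$ is the distributional derivative of order $k$, recalled in Section 2.

### Previous results

Siegmund [S] proved that monotonicity, with limit and right-continuity conditions, characterises the existence of a dual of order 1. Generators of such duals are studied in [KL]. Order 2 for diffusions is put–call duality [AC, J], and [KS] gives sufficient conditions for a diffusion to preserve increasing convex functions. Jansen and Kurt [JK] give abstract existence criteria for bounded duality functions.

For general $k$, the only proofs I know are Kolokoltsov's [K]. His principal results, in the arXiv numbering, are:

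- Theorems 4.1 and 4.2, the extension of Siegmund's theorem to order $k$;
- Theorems 5.1 and 5.2, the generator characterisation for diffusions;
- Theorem 5.3, the generator characterisation for bounded jump kernels.

His proofs conjugate adjoint operators by a fractional integral, whose range is described without proof. They then integrate by parts, separately for drift, diffusion and jumps, and for several ranges of $k$. The passage from the computed generator back to a semigroup is not spelled out.

### What is new

1. **Existence (Theorem 1).** One argument covers all $k>0$, without the densities assumed in [K] for $k<1$. Theorems 4.1 and 4.2 of [K] are false as printed for every $k\ne1$. We give counterexamples and prove the exact criterion, which adds only conditions that the proof in [K] uses tacitly.
2. **Diffusions (Theorem 2).** One argument proves Theorems 5.1 and 5.2 of [K] in full, without computing a conjugated generator. It also shows that their limit hypotheses are redundant, and it lists all the diffusions concerned.
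3. **Jumps (Theorem 3).** The jump criterion follows from the exponential series. It carries the same necessary boundary condition as Theorem 1.

The self-duality example and the time-inhomogeneous extension in [K] are not treated.

Several ingredients are classical. The lemma below is a representation of Williamson's type [W], proved by the familiar device of truncating a fundamental solution. The Fubini proof of the semigroup law is Siegmund's. The interpolation between two processes is from [EK, §4.4], with a smoothing in the style of [YW]. Section 5 uses uniformisation.

## 2. Inverting the kernel

Let $h_\alpha=s_+^{\alpha-1}/\Gamma(\alpha)$ for $\alpha>0$, and define distributions $h_\alpha$ for all real $\alpha$ by $h_{\alpha-1}=h_\alpha'$. Then $h_\alpha$ is supported in $[0,\infty)$, is homogeneous of degree $\alpha-1$, and equals $s^{\alpha-1}/\Gamma(\alpha)$ on $(0,\infty)$. Also $h_0=\delta_0$, and Euler's beta integral gives $h_\alpha*h_\beta=h_{\alpha+\beta}$; see [GS, Ch. I].

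The derivative used in [K] is $D^ku=h_{-k}*u$. Explicitly, for a test function $\varphi\in C_c^\infty(\mathbb R)$,
$$\langle D^ku,\varphi\rangle=\int u\tilde\varphi,\qquad \tilde\varphi(x)=\langle h_{-k},\varphi(x+\cdot)\rangle ,$$
provided these integrals converge absolutely. The function $\tilde\varphi$ is smooth, vanishes to the right of $\operatorname{supp}\varphi$, and is $O(|x|^{-k-1})$ at $-\infty$. The identity $h_k*h_{-k}=\delta_0$ reads
$$\int h(x-w)\tilde\varphi(x)\,dx=\varphi(w). \tag{2}$$

Call a locally integrable function $u:\mathbb R\to(-\infty,\infty]$ *admissible* if it satisfies the following two conditions.

- **(V)** $\int_{x-1}^x|u|\to0$ as $x\to-\infty$.
- **(R)** If $k\ge1$, then $u$ is right-continuous. If $k<1$, then $u(x)=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\int_{x-\varepsilon}^xu$ for every $x$.

Every continuous function tending to $0$ at $-\infty$ is admissible. Condition (V) ensures that $D^ku$ exists. Condition (R) ensures that admissible functions which agree almost everywhere agree everywhere.

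**Lemma.** *Let $\mu$ be a finite positive measure and let $u$ be finite almost everywhere. Then $u=h*\mu$ everywhere if and only if $u$ is admissible and $D^ku=\mu$.*

*Proof.* Let $u=h*\mu$. For $k\ge1$, the function $h$ is nondecreasing and right-continuous, so dominated convergence gives (V) and (R).

For $k<1$, the integral $\int_{s-1}^sh$ is bounded and vanishes for $s\le0$, which gives local integrability and (V). The averages $\varepsilon^{-1}\int_{s-\varepsilon}^sh$ are at most $h(s)/k$ and tend to $h(s)$. This gives (R), by dominated convergence where $u(x)<\infty$ and by Fatou's lemma elsewhere.

In both cases, integrating (2) against $\mu$ gives $D^ku=\mu$.

Conversely, let $u$ be admissible with $D^ku=\mu$. Take a smooth nonincreasing $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
$$D^k(\chi h)=\delta_0-\rho,\qquad \rho=D^k\big((1-\chi)h\big).$$
The function $\rho$ is smooth and supported in $[1,\infty)$. It is integrable, because for large $s$ it equals $-h_{-k}*(\chi h)(s)=O(s^{-k-1})$. By homogeneity, $T_r=\chi(\cdot/r)h$ satisfies
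$$D^kT_r=\delta_0-r^{-1}\rho(\cdot/r).$$

Let $\eta\ge0$ be a test function. Applying $\mu=D^ku$ to the test function $w\mapsto\int T_r(x-w)\eta(x)\,dx$ gives
$$\int (T_r*\mu)\,\eta=\int u\eta-\int_1^\infty\rho(s)\left(\int u(x-rs)\eta(x)\,dx\right)ds .$$
Let $r\to\infty$. The left side increases to $\int(h*\mu)\eta$. By (V), the inner integral on the right tends to $0$ uniformly in $s\ge1$. Hence $u=h*\mu$ almost everywhere. Both sides are admissible, so they agree everywhere. ∎

## 3. The existence theorem

**Theorem 1.** *Let $k>0$. A Markov process has a Markov dual of order $k$ if and only if every $u_{t,y}$ is admissible and every $D^ku_{t,y}$ is a probability measure. The dual is unique and is given by*
$$Q_t(y,\cdot)=D^ku_{t,y}. \tag{3}$$
*The same holds for sub-Markov duals and sub-probability measures.*

*Proof.* The Lemma gives necessity and uniqueness.

For sufficiency, define $Q_t$ by (3). It is a Borel kernel, because $Q_t\varphi(y)=\int u_{t,y}\tilde\varphi$ is Borel in $y$ for every test function $\varphi$. By (2), $Q_0$ is the identity.

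The Lemma gives (1), that is, $P_tH=Q_tH$, where $P_t$ acts on the first variable and $Q_t$ on the second. These actions commute by Tonelli's theorem, so
$$Q_{t+s}H=P_sP_tH=P_sQ_tH=Q_tP_sH=Q_tQ_sH .$$
Applying $D^k$ in the first variable gives $Q_{t+s}=Q_tQ_s$. ∎

### Comparison with the printed statements

Let $k\ge1$, let $u=h*\mu$ be finite, and let $F$ be the distribution function of $\mu$. Then $u=h_{k-1}*F$, so (2) at order $k-1$ gives $D^{k-1}u=F$. For admissible $u$, therefore, $D^ku$ is a probability measure exactly when $D^{k-1}u$ is nondecreasing with limits $0$ at $-\infty$ and $1$ at $+\infty$. This is the condition of [K, Theorem 4.1].

For $k<1$, positivity and mass one are the conditions of [K, Theorem 4.2], once the normalising factor $\Gamma(k)$ is included. Under the bounded densities assumed there, $u_{t,y}$ is bounded and neither kernel has atoms for $t>0$. The value of $h(0)$ then plays no role.

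So the only difference is admissibility. For $k=1$ it is already contained in the printed statement. For $k\ne1$, the integration by parts in [K] presupposes that $u_{t,y}$ is a fractional integral, and this implies admissibility. The following examples show that it cannot be omitted.

**(V) is needed for $k>1$.** Let $X_t^x=e^tx\,\mathbf 1_{\{t<\tau\}}$, where $\tau$ is exponential with rate $k-1$. Then
$$u_{t,y}(x)=h(x-e^{-t}y)+(1-e^{-(k-1)t})\,h(-y).$$
Derivatives of positive order annihilate constants, so $D^{k-1}u_{t,y}=\mathbf 1_{[e^{-t}y,\infty)}$. All the printed conditions hold. But (V) fails for $y<0$ and $t>0$, so there is no dual.

**(V) is needed for $k<1$.** Take the Ornstein–Uhlenbeck process with kernels $N(e^{-t}x,1-e^{-2t})$, and resample its position from $N(0,1)$ at rate $1-k$. The transition densities are bounded for each $t>0$, and
$$u_{t,y}=h*N(e^ty,e^{2t}-1)+\text{a positive constant}.$$
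Again $D^ku_{t,y}$ is a probability measure, but (V) fails.

**(R) is needed.** Modify the Brownian kernels by setting $P_t(0,\cdot)=\delta_0$. This is still a Markov semigroup, and the distributions $u_{t,y}$ are unchanged. But (R) fails at $x=0$ when $y>0$ and $t>0$.

## 4. Diffusions

Let $k\ne1$ and let $X$ have generator $L=a\partial^2+b\partial$, where $a\ge0$ and $a,a',a'',b,b'$ are bounded and continuous. This covers the hypotheses of [K, Theorems 5.1 and 5.2]. Boundedness of the coefficients is a standing assumption there, mentioned at the start of §5. Since $(a')^2\le2a\|a''\|_\infty$, the function $\sqrt a$ is Lipschitz, so $X$ is the unique solution of its stochastic differential equation.

Let $\ell_y=L[h(\cdot-y)]$ in the sense of distributions:
$$\langle\ell_y,\varphi\rangle=\int h(x-y)L^*\varphi(x)\,dx,\qquad L^*\varphi=(a\varphi)''-(b\varphi)'.$$
It is supported in $[y,\infty)$, and for $x>y$,
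$$\ell_y(x)=\frac{(x-y)^{k-3}}{\Gamma(k-1)}\big[(k-2)a(x)+(x-y)b(x)\big]. \tag{4}$$

Let $\omega_y$ be the restriction of $D^{k-1}\ell_y$ to $(y,\infty)$. For integer $k$ this is the function in [K, Theorem 5.1]. In [K, Theorem 5.2], the Taylor polynomials of $a$ and $b$ at $y$, of degrees 2 and 1, are subtracted first. Since $s\,h_\alpha=\alpha h_{\alpha+1}$, this changes $\ell_y$ by a combination of $h_{k-2},h_{k-1},h_k$ translated to $y$. It therefore changes $\omega_y$ only by a constant.

Both theorems of [K] thus assert that conditions (i) and (ii) below are equivalent. They also assert that, under an additional hypothesis on $\omega_y(+\infty)$, there is then a Markov dual with generator
$$Gg(y)=a(y)g''(y)-\big[b(y)+(k-2)a'(y)\big]g'(y)+\int_y^\infty\big(g(x)-g(y)\big)\,d\omega_y(x). \tag{5}$$

**Theorem 2.** *For every $k>0$ with $k\ne1$, the following are equivalent.*

- *(i) $X$ is monotone of order $k$.*
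- *(ii) Every $\omega_y$ is nondecreasing.*
- *(iii) The functions $b$ and $(k-2)a$ are constant.*
- *(iv) $X$ has a Markov dual of order $k$.*

*In that case $d\omega_y=0$, and the dual is generated by (5), which reduces to $a\partial^2-b\partial$.*

*Proof.* Call nonnegative test functions $\psi,\varphi$ a *separated pair* if $\operatorname{supp}\psi$ lies strictly to the left of $\operatorname{supp}\varphi$. For such a pair put $f=h*\psi$ and
$$B(\psi,\varphi)=\int\tilde\varphi\,Lf=\int f\,L^*\tilde\varphi=\int\psi(y)\,\langle D^k\ell_y,\varphi\rangle\,dy. \tag{6}$$
There are no boundary terms, since $f$ vanishes near $-\infty$ and $\tilde\varphi$ vanishes near $+\infty$. The quantity $\langle D^k\ell_y,\varphi\rangle=\int h(s)L^*\tilde\varphi(y+s)\,ds$ is continuous in $y$. Hence (ii) holds if and only if $B\ge0$ on all separated pairs.

*Step 1: (i) implies (ii).* The functions $f,f',f''$ are $O(1+x_+^k)$. The moments of $X_t^x-x$ are bounded uniformly in $x$ and $t\le1$. By Dynkin's formula, $(P_tf-f)/t\to Lf$ pointwise, and boundedly on each left half-line. By Fubini's theorem, (i) and (2),
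$$\int\tilde\varphi\,P_tf=\int\psi(y)\langle D^ku_{t,y},\varphi\rangle\,dy\ge0,\qquad \int\tilde\varphi f=\int\psi\varphi=0 .$$
Subtract, divide by $t$ and let $t\downarrow0$. This gives $B(\psi,\varphi)\ge0$.

*Step 2: if $B\ge0$ on all separated pairs, then $B=0$ on them.* Fix a pair. Consider the functions $h*\theta$, where $\theta$ is a test function supported in $\operatorname{supp}\psi$. By (2), they are all orthogonal to $\tilde\varphi$. Their class is stable under $\partial$ and $x\partial$, because
$$(h*\theta)'=h*\theta',\qquad x\,(h*\theta)'=h*(x\theta'+k\theta).$$
So $f',\ xf',\ f''$ and $xf''$ are orthogonal to $\tilde\varphi$.

Thus the test functions $f''\tilde\varphi$ and $f'\tilde\varphi$ have zero integral and zero first moment. We may therefore write $f''\tilde\varphi=\alpha''$ and $f'\tilde\varphi=\beta''$ with test functions $\alpha,\beta$. The function
$$F(z)=\int\big[a(x)\alpha(x-z)+b(x)\beta(x-z)\big]\,dx$$
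is bounded, and
$$F''(z)=B\big(\psi(\cdot-z),\varphi(\cdot-z)\big)\ge0 .$$
A bounded convex function on $\mathbb R$ is constant. Hence $B(\psi,\varphi)=F''(0)=0$.

*Step 3: (ii) implies (iii).* By Step 2 and (6), $D^k\ell_y$ vanishes on $(y,\infty)$, that is, $d\omega_y=0$. So $D^k\ell_y$ is supported at $y$ and is a finite sum $\sum_jc_j\delta_y^{(j)}$. Convolving with $h$ gives
$$\ell_y=\sum_jc_j\,h_{k-j}(\cdot-y).$$
Since $1/\Gamma(k-1)\ne0$, the bracket in (4) is a finite combination of integer powers of $x-y$. It is bounded as $x\downarrow y$, so it is a polynomial on $(y,\infty)$.

Subtracting the brackets for $y-1$ and $y$ shows that $b$ is a polynomial on $(y,\infty)$. Then so is $(k-2)a$. Both are bounded and $y$ is arbitrary, so both are constant.

*Step 4: (iii) implies (iv).* Let $Y$ be the diffusion with generator $G=a\partial^2-b\partial$, independent of $X$. If $a$ is constant, then $X_t^x-y$ and $x-Y_t^y$ have the same law, and (1) follows.

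Otherwise $k=2$. Take a smooth probability density $\eta$ supported in $(0,1)$, and put
$$\eta_\varepsilon=\varepsilon^{-1}\eta(\cdot/\varepsilon),\qquad H_\varepsilon(x,y)=(h*\eta_\varepsilon)(x-y).$$
Then
$$R_\varepsilon:=(L_x-G_y)H_\varepsilon=\big(a(x)-a(y)\big)\,\eta_\varepsilon(x-y).$$
This is bounded by $\|a'\|_\infty\|\eta\|_\infty$ and vanishes unless $0<x-y<\varepsilon$. By Dynkin's formula in each variable, $(r,s)\mapsto\mathbf EH_\varepsilon(X_r^x,Y_s^y)$ is continuously differentiable, and
$$\mathbf EH_\varepsilon(X_t^x,y)-\mathbf EH_\varepsilon(x,Y_t^y)=\int_0^t\mathbf E\,R_\varepsilon(X_s^x,Y_{t-s}^y)\,ds. \tag{7}$$
The right side tends to $0$ by bounded convergence, and $|H_\varepsilon-H|\le\varepsilon$. This proves (1).

Finally, (iv) implies (i) by Theorem 1. ∎

In particular, for $k\ne1,2$, the only diffusions in this class that are monotone of order $k$ are Brownian motions with constant variance and drift.

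## 5. Jump processes

Let $Lg(x)=\int(g(z)-g(x))\,\nu(x,dz)$, where $\nu$ is a positive kernel and $\lambda(x)=\nu(x,\mathbb R)\le\Lambda<\infty$. Put
$$w_y(x)=\int h(z-y)\,\nu(x,dz)+\big(\lambda(y)-\lambda(x)\big)h(x-y).$$
We assume that each $w_y$ is locally integrable and satisfies (R), and that $\hat\nu(y,\cdot)=D^kw_y$ exists as a signed Radon measure with no atom at $y$. In the smooth setting of [K], this measure has a density.

**Theorem 3.** *The process $X$ has a sub-Markov dual of order $k$ if and only if, for every $y$, the function $w_y$ satisfies (V) and $\hat\nu(y,\cdot)$ is positive with mass at most $\lambda(y)$. The dual has generator*
$$\hat Lg(y)=\int g(z)\,\hat\nu(y,dz)-\lambda(y)g(y).$$
*It is Markov exactly when the mass equals $\lambda(y)$ for every $y$.*

*Proof.* The operator $K=L+\Lambda$ is a positive kernel, and $P_t=e^{-\Lambda t}\sum_nt^nK^n/n!$.

Suppose the conditions hold. Then $\hat K=\hat L+\Lambda$ is a positive kernel of mass at most $\Lambda$, measurable as in Theorem 1. The Lemma gives $w_y=h*\hat\nu(y,\cdot)$, that is, $KH=\hat KH$. By Tonelli's theorem, $K^nH=\hat K^nH$ for all $n$. Summing gives $P_tH=e^{t\hat L}H$. This dual is Markov exactly when $\hat L1=0$.

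Conversely, suppose a dual $Q_t$ exists. By the series, $(e^{\Lambda t}u_{t,y}-h(\cdot-y))/t$ decreases almost everywhere to $KH(\cdot,y)$ as $t\downarrow0$. For $t\le1$ it lies between $0$ and $e^\Lambda u_{1,y}$. Since $w_y=KH(\cdot,y)$ on $(-\infty,y)$, condition (V) follows. Dominated convergence gives, for every test function $\varphi$,
$$\int\varphi\,d\hat\nu(y,\cdot)+\big(\Lambda-\lambda(y)\big)\varphi(y)=\lim_{t\downarrow0}\frac{e^{\Lambda t}Q_t\varphi(y)-\varphi(y)}t .$$
Taking $\varphi\ge0$ with $\varphi(y)=0$ shows that $\hat\nu(y,\cdot)$ is positive off $y$, hence positive. Taking $0\le\varphi\le1=\varphi(y)$ shows that its mass is at most $\lambda(y)$. ∎

The conditions of [K, Theorem 5.3] say that $D^{k-1}w_y$ increases from $0$ to $\lambda(y)$. As in Section 3, these are the conditions above with (V) left unstated. Theorem 3 shows that (V) is necessary. I do not claim that it follows from the Feller hypothesis made in [K].

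## 6. Complement: unbounded coefficients

Nothing above depends on this section. It shows that [K, Theorem 5.1] remains true when only the derivatives of $a$ and $b$ are bounded. The jump term in (5) can then be nonzero, and it arises as the remainder in Taylor's formula.

**Proposition.** *Let $k\ge2$ be an integer. Let $a\ge0$ and $b$ have bounded continuous derivatives of orders $1,\dots,k$. Then (i) and (ii) are equivalent. If they hold, $m=\omega_y(+\infty)$ is finite and independent of $y$, the operator (5) generates a Markov process $Y$, and*
$$u_{t,y}(x)=e^{mt}\,\mathbf E\,h(x-Y_t^y). \tag{8}$$

*Proof.* Step 1 still shows that (i) implies (ii), because $\tilde\varphi$ now has compact support and the moments of $X_t^x$ are locally bounded in $x$.

Assume (ii). L'Hôpital's rule applied to $\ell_y(x)/h(x-y)$, together with (4), gives
$$m=(k-1)\lim_{x\to\infty}b(x)/x.$$
This is finite and independent of $y$. Leibniz's rule gives
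$$\omega_y(y+)=c(y):=(k-1)b'(y)+\tfrac12(k-1)(k-2)a''(y).$$
So the jump rate $m-c(y)$ in (5) is bounded. We obtain $Y$ by inserting these upward jumps into a diffusion with Lipschitz coefficients. By comparison with that diffusion, $\sup_{s\le t}(Y_s)_-$ has moments of all orders.

Taylor's formula for the function (4) reads, for $x>y$,
$$\begin{aligned}\ell_y(x)={}&a(y)h''(x-y)+\big[b(y)+(k-2)a'(y)\big]h'(x-y)\\&+c(y)h(x-y)+\int_y^xh(x-z)\,d\omega_y(z).\end{aligned}$$
This says that $L_xH=(G_y+m)H$ for $x>y$.

With $H_\varepsilon$ as in Step 4, the function $R_\varepsilon=(L_x-G_y-m)H_\varepsilon$ therefore tends to $0$ for $x>y$, and it vanishes for $x\le y$. It is bounded by a polynomial in $|x|+y_-$, uniformly in $\varepsilon$. For $k=2$ this uses the bound on $(a(x)-a(y))\eta_\varepsilon(x-y)$ from Step 4. Taking $X$ and $Y$ independent, we get as in (7)
$$\mathbf EH_\varepsilon(X_t^x,y)-e^{mt}\,\mathbf EH_\varepsilon(x,Y_t^y)=\int_0^te^{m(t-s)}\,\mathbf E\,R_\varepsilon(X_s^x,Y_{t-s}^y)\,ds .$$
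Dominated convergence gives (8), and the Lemma then gives (i). ∎

The limit hypothesis of [K, Theorem 5.1] is that $m=-c(y)$ for all $y$. The average of $c$ over $[0,r]$ tends to $m$ as $r\to\infty$, so this hypothesis forces $m=0$. By (8), $Y$ is then the Markov dual.
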